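\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\cro}[1]{\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}

\title{A short proof of the computational barrier\\ in high-dimensional clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Even, Giraud and Verzelen proved that polynomials of degree $D$ fail to cluster $n$ points from a mixture of $K$ isotropic Gaussians in dimension $p\geq n$, when the squared separation is small compared to $D^{-6}(\sqrt{pK^2/n}\wedge\sqrt p)$. Their proof and its later simplification both estimate a large family of joint cumulants and then sum them. We give a short, self-contained proof that uses no cumulants, no graphs and no enumeration. We consider the largest weighted correlation between a low-degree polynomial and a monomial in the latent variables. Taylor's formula and the Cauchy--Schwarz inequality show that it is bounded either by one or by $5/6$ of itself. The resulting bound implies the original theorem with its constants. It also replaces $D^{-6}$ by $D^{-2}$, and the condition $p\geq n$ by $p\geq n/K^2$.
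\end{abstract}

\section{Introduction}

We revisit the low-degree lower bound of Even, Giraud and Verzelen \cite{EGV24} for clustering a Gaussian mixture in high dimension. Our aim is to derive it from first principles, by a short argument.

\paragraph{Set-up.}
Each index $i\in\{1,\ldots,n\}$ carries a hidden label $k_i\in\{1,\ldots,K\}$. The data are independent vectors $Y_i\sim\mathcal N(\mu_{k_i},\sigma^2I_p)$, with unknown centers $\mu_1,\ldots,\mu_K\in\R^p$. The task is to tell which points share a label, and its difficulty is governed by the separation $\Delta^2=\min_{k\neq l}\|\mu_k-\mu_l\|^2/(2\sigma^2)$.

\paragraph{The computational barrier.}
Suppose that $p\geq n$ and that the groups have comparable sizes. With unlimited computation, one can beat random guessing once $\Delta^2\gtrsim\sqrt{pK\log(K)/n}$ \cite{EGV24}. The known polynomial-time guarantees \cite{GV19,EGV24} require
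\begin{equation}\label{eq:barrier}
\Delta^2\gtrsim\sqrt{\frac{pK^2}{n}}\wedge\sqrt{p\log(n)}\enspace,
\end{equation}
and the first term was predicted to be a true barrier in \cite{Lesieur16}. The main result of \cite{EGV24}, its Theorem~1, states that polynomials of polylogarithmic degree fail below \eqref{eq:barrier}, up to polylogarithmic factors. Such a failure is a standard form of evidence for computational hardness, see \cite{Wein25}.

\paragraph{Our contribution.}
\begin{enumerate}
\item We give a new proof of this theorem. Beyond Taylor's formula and the Cauchy--Schwarz inequality, it needs a single fact: $\E\|\nabla h\|^2\leq D\E[h^2]$ for a polynomial $h$ of degree $D$ in standard Gaussian variables. We include the proof of this fact, and we rely on no result from the low-degree literature.
\item The same proof gives a better dependence on the degree, and it applies in every dimension. In particular, it also yields the bound that \cite{EGV24} states separately for $p\leq n$.
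\end{enumerate}

\paragraph{Literature review.}
The low-degree framework for estimation is due to Schramm and Wein \cite{SW22}, who bound the best low-degree correlation by a sum of squared joint cumulants. In \cite{EGV24}, these cumulants are indexed by bipartite multigraphs. The proof identifies graphs whose cumulant vanishes, bounds mixed moments through a parity lemma on partitions, transfers the bounds to cumulants by induction, and counts the graphs.

The closest later work, and the simplest earlier route that we know of, is \cite{EGV25}. There, the same authors condition on the labels and apply the law of total cumulance. They obtain a sharper threshold for Gaussian centers, and they indicate that two-valued priors can be handled similarly. Their argument still starts from the bound of \cite{SW22}, so the cumulants still have to be pruned, estimated and summed.

Other methods include the orthogonal expansions of Sohn and Wein \cite{SohnWein25} and the almost orthonormal bases of \cite{CGGV25}. They have been used for clustering with missing data \cite{Even26} and in lower dimension \cite{CV26a,CV26b}, with substantial combinatorial work. Tsirkas, Wang and Zadik \cite{TWZ26} obtain bounds from the overlap of two draws of the signal, for priors whose low-order cumulants are nonnegative. Li \cite{Li26} deduces hardness of recovery from bounds on testing, conditionally on a low-degree conjecture.

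Our ingredients are classical, although we have not seen them combined for this purpose. Removing the effect of one variable and then Taylor expanding is the basic step of Stein's method \cite{Stein72} and of the cavity method. Closing a hierarchy of correlation identities in a weighted supremum norm is Ruelle's treatment of the Kirkwood--Salsburg equations \cite[Chapter~4]{Ruelle69}. The gradient bound is the $L^2$ case of the Gaussian Bernstein--Markov inequality, see \cite{EI20}. Functions of the latent variables already serve as test functions in \cite{SohnWein25}.

\paragraph{Outline and notation.}
Section~\ref{sec:ld} states the result and explains the idea, Section~\ref{sec:discussion} compares it with earlier proofs, and Appendix~\ref{app:proof} contains the complete proof. We write $[n]=\{1,\ldots,n\}$, and $Y$ is the $n\times p$ matrix with rows $Y_i$. The space of real polynomials of degree at most $D$ in the entries of $Y$ is $\R_D[Y]$. For a polynomial $h$, we set $\|h\|=\E[h(Y)^2]^{1/2}$, and $\partial_{ij}h$ is its derivative in the entry $(i,j)$. All constant polynomials, including zero, have degree $0$.

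\section{Low degree polynomial lower bound}\label{sec:ld}

We use the prior and the risk of \cite{EGV24}. Throughout, $n\geq2$.

\begin{definition}\label{def:prior}
Let $\bar\Delta>0$ and $\eps^2=\bar\Delta^2\sigma^2/p$. The labels $k_i$ are uniform on $[K]$, the coordinates $\mu_{kj}$ are uniform on $\{-\eps,\eps\}$, and the noise entries $Z_{ij}$ are $\mathcal N(0,\sigma^2)$. All these variables are independent, and $Y_{ij}=\mu_{k_ij}+Z_{ij}$.
\end{definition}

The best risk of a degree-$D$ estimator of the partnership matrix $(\1_{k_i=k_{i'}})_{i\neq i'}$ is
\[
MMSE_{\leq D}=\frac1{n(n-1)}\sum_{i\neq i'}\ \inf_{f\in\R_D[Y]}\E\cro{(f(Y)-\1_{k_i=k_{i'}})^2}\enspace.
\]
The constant estimator $1/K$ has risk $1/K-1/K^2$. The next theorem bounds what can be gained over it.

\begin{thm}\label{thm:main}
Let $D\in\N$, and set
\[
\lambda=\frac n{K^2}\vee1\enspace,\qquad \tau=(6D)^4\,\frac{\bar\Delta^4}{p^2}\,\lambda\,(p\vee\lambda)\enspace.
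\]
Under the prior of Definition~\ref{def:prior}, if $\tau\leq1$, then
\[
MMSE_{\leq D}\geq\frac1K-\frac{1+\tau}{K^2}\enspace.
\]
In particular, $MMSE_{\leq D}=\frac1K-\frac{1+o(1)}{K^2}$ when $p\geq n/K^2$ and $\bar\Delta^2\ll D^{-2}\big(\sqrt{pK^2/n}\wedge\sqrt p\big)$.
\end{thm}

The theorem of Even, Giraud and Verzelen follows at once.

\begin{cor}[{\cite[Theorem 1]{EGV24}}]\label{cor:egv}
Let $D\in\N$ and $p\geq n$. If $\zeta_n=\frac{\bar\Delta^4D^8(1+D)^4}{p}\max\pa{\frac n{K^2},1}<1$, then
\[
MMSE_{\leq D}\geq\frac1K-\frac1{K^2}\pa{1+\frac{\zeta_n}{(1-\sqrt{\zeta_n})^3}}\enspace.
\]
In particular, $MMSE_{\leq D}=\frac1K-\frac{1+o(1)}{K^2}$ when $\bar\Delta^2\ll D^{-6}\big(\sqrt{pK^2/n}\wedge\sqrt p\big)$.
\end{cor}

\begin{proof}
If $D\geq2$, then $6\leq D(1+D)$. Since $\lambda\leq n\leq p$, we get $\tau\leq\zeta_n$, and Theorem~\ref{thm:main} applies. If $D\leq1$, then $MMSE_{\leq D}=1/K-1/K^2$, because $Y$ is centered conditionally on the labels.
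\end{proof}

\noindent{\bf Remark:} When $p\leq n$, we have $p\vee\lambda\leq n$, so the same argument gives the inequality of Corollary~\ref{cor:egv} with $\zeta_n$ replaced by $n\zeta_n/p$. This is Proposition~2 in the arXiv version of \cite{EGV24}.

\paragraph{Sketch of the proof.}
Take $\sigma=1$. We bound the correlation of a polynomial $h(Y)$ with every short product $W$ of indicators $\1_{k_i=k}$ and signs $\mu_{kj}/\eps$. The claim is that each indicator costs a factor $2/K$ and each sign a factor $\eta$, for a suitable $\eta\leq1$.

Any factor of $W$ can be removed by shifting the data. Conditioning on $k_i=k$ amounts to moving point $i$ to the center $\mu_k$. Erasing $\mu_{kj}$ from the data cancels the correlation with its sign. We undo the shift by Taylor's formula. Since the shift is itself made of indicators and signs, this produces correlations of the same kind, with the derivatives of $h$.

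The first shift acts on one row and the second on one column. By the Cauchy--Schwarz inequality, and up to powers of $D$, one derivative therefore costs
\[
\eps\eta\sqrt p+\eps/\eta\quad\text{along a row,}\qquad\qquad \eps\sqrt\lambda/\eta\quad\text{along a column.}
\]
For $p\geq\lambda$, the choice $\eta^4=\lambda/p$ makes both costs small when $\eps^4p\lambda\ll1$, that is, when $\bar\Delta^2\ll\sqrt{pK^2/n}\wedge\sqrt p$. The estimate then closes on itself.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to the cumulant approach}
A proof by cumulants has four parts, and none of them is needed here.
\begin{itemize}
\item The bound of \cite{SW22} is replaced by the gradient inequality \eqref{eq:markov}. We never need a lower bound on $\|h\|$ in terms of the coefficients of $h$.
\item There are no disconnected graphs to discard. Each step acts on a variable already present in $W$, so terms unrelated to the target never appear.
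\item The powers of $1/K$ come from the parity lemma in \cite{EGV24}, and from conditional cumulants in \cite{EGV25}. Here they come from the factor $1/K$ in the identity \eqref{eq:move}.
\item The enumeration of multigraphs becomes one application of the Cauchy--Schwarz inequality, over a single row or column.
\end{itemize}

\subsection{Limitations}
Our condition on $\bar\Delta^2$ retains a factor $D^2$, so it does not locate the exact spectral threshold that \cite{EGV25} reaches for Gaussian centers. The proof uses that signs square to one, and we make no claim for priors other than that of Definition~\ref{def:prior}. When $n>pK^2$, Theorem~\ref{thm:main} only covers separations below one. Finally, we do not revisit the information-theoretic results of \cite{EGV24}, which are independent of its low-degree theorem.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

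We rescale to $\sigma=1$. We assume $K\geq2$ and $D\geq1$, since otherwise a constant estimator is optimal. By symmetry, $MMSE_{\leq D}$ is the best risk for estimating $x=\1_{k_1=k_2}$. Set
\[
s=\sqrt{\lambda(p\vee\lambda)}\enspace,\qquad\eta=\sqrt{\lambda/s}\enspace,\qquad\theta=3D\eps\sqrt s\enspace.
\]
Then $\tau=(2\theta)^4$, so that $\theta\leq1/2$ and $e^\theta\leq5/3$. Moreover,
\begin{equation}\label{eq:eta}
\eta\leq1\enspace,\qquad p\eta^2\leq s\enspace,\qquad \eta^{-2}\leq\lambda\eta^{-2}=s\enspace.
\end{equation}

\paragraph{Monomials.}
Define the indicators $v_{ik}=\1_{k_i=k}$ and the signs $\xi_{kj}=\mu_{kj}/\eps$, so that $Y_{ij}=\eps\sum_kv_{ik}\xi_{kj}+Z_{ij}$. A \emph{monomial} is a product
\[
W=\prod_{i\in S}v_{ia_i}\prod_{(k,j)\in T}\xi_{kj}\enspace,\qquad S\subset[n],\quad a\in[K]^S,\quad T\subset[K]\times[p]\enspace.
\]
Its \emph{weight} is $w(W)=(2/K)^{|S|}\eta^{|T|}$. For a polynomial $h$, we call the pair $(W,h)$ \emph{admissible} if
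\[
|S|+\deg h\leq D+1\qquad\text{and}\qquad|T|+\deg h\leq D\enspace.
\]

\paragraph{Shifts.}
A \emph{shift} is one of the following random $n\times p$ matrices.
\begin{itemize}
\item $R^{ik}$ has $i$-th row $\mu_k-\mu_{k_i}$, and is zero elsewhere. Adding it to $Y$ moves point $i$ to the center $\mu_k$.
\item $C^{kj}$ has $j$-th column $(-\eps v_{ik}\xi_{kj})_{i\in[n]}$, and is zero elsewhere. Adding it to $Y$ erases $\mu_{kj}$.
\end{itemize}

\begin{lem}\label{lem:shift}
For any monomial $W$ and any polynomial $h$,
\begin{align}
\E[v_{ik}Wh(Y)]&=\frac1K\E[Wh(Y+R^{ik})]&&\text{if }i\notin S,\label{eq:move}\\
\E[Wh(Y+C^{kj})]&=0&&\text{if }(k,j)\in T.\label{eq:erase}
\end{align}
\end{lem}

\begin{proof}
The matrix $Y+R^{ik}$ equals $Y$ when $k_i=k$, and neither it nor $W$ depends on $k_i$. This gives \eqref{eq:move}. The matrix $Y+C^{kj}$ does not depend on $\xi_{kj}$, whereas $W$ is odd in $\xi_{kj}$. This gives \eqref{eq:erase}.
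\end{proof}

For a shift $U$, write $\partial_U^rh=\frac{d^r}{dt^r}h(Y+tU)\big|_{t=0}$. Taylor's formula is the finite sum
\begin{equation}\label{eq:taylor}
h(Y+U)=\sum_{r\geq0}\frac1{r!}\,\partial_U^rh\enspace.
\end{equation}
The next lemma, proved in Section~\ref{prf:derivative}, says that one derivative costs a factor $\theta$.

\begin{lem}\label{lem:derivative}
Let $(W,h)$ be admissible, $U$ a shift, and $r\geq1$. There are finitely many admissible pairs $(W_m,h_m)$ such that
\[
W\,\partial_U^rh=\sum_mW_m\,\partial_U^{r-1}h_m\qquad\text{and}\qquad\sum_mw(W_m)\|h_m\|\leq\theta\,w(W)\|h\|\enspace.
\]
If $W$ contains no sign, then every $W_m$ contains one.
\end{lem}

Together, Lemmas~\ref{lem:shift} and~\ref{lem:derivative} yield our main estimate, proved in Section~\ref{prf:correlation}.

\begin{lem}\label{lem:correlation}
For any admissible pair $(W,h)$, any shift $U$ and any $r\geq0$,
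\begin{equation}\label{eq:all}
|\E[W\,\partial_U^rh]|\leq\theta^r\,w(W)\|h\|\enspace.
\end{equation}
If $W$ contains a sign, then also
\begin{equation}\label{eq:sign}
|\E[Wh(Y)]|\leq(e^\theta-1)\,w(W)\|h\|\enspace.
\end{equation}
\end{lem}

We can now conclude. Let $f\in\R_D[Y]$. Since $x=\sum_kv_{1k}v_{2k}$ and $\sum_kv_{1k}=1$, the identity \eqref{eq:move} gives
\begin{equation}\label{eq:cov}
\Cov(x,f(Y))=\frac1K\sum_{k=1}^K\E\cro{v_{1k}\pa{f(Y+R^{2k})-f(Y)}}\enspace.
\end{equation}
Each pair $(v_{1k},f)$ is admissible, and $w(v_{1k})=2/K$. Expand the $k$-th expectation by \eqref{eq:taylor}. By \eqref{eq:all}, the terms of order $r\geq2$ contribute at most $(e^\theta-1-\theta)\frac2K\|f\|$ in absolute value. By Lemma~\ref{lem:derivative}, the term of order one is a sum over pairs whose monomials all contain a sign. By \eqref{eq:sign}, it contributes at most $\theta(e^\theta-1)\frac2K\|f\|$.

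The function $\theta^{-2}[e^\theta-1-\theta+\theta(e^\theta-1)]$ is a power series with positive coefficients. Its value at $1/2$ is $6e^{1/2}-8\leq2$. Hence \eqref{eq:cov} gives
\[
|\Cov(x,f(Y))|\leq\frac{4\theta^2}K\|f\|=\frac{\sqrt\tau}K\|f\|\enspace.
\]
Applying this bound to $f-\E[f(Y)]$, whose norm we denote by $u$, we get
\[
\E\cro{(f(Y)-x)^2}\geq\Var(f(Y)-x)\geq\Var(x)-\frac{2\sqrt\tau}Ku+u^2\geq\frac1K-\frac1{K^2}-\frac\tau{K^2}\enspace.
\]
This is the inequality of Theorem~\ref{thm:main}. If $p\geq n/K^2$, then $\tau=(6D)^4\bar\Delta^4\lambda/p$, and the last statement follows by comparison with the constant estimator. \qed

\subsection{Proof of Lemma \ref{lem:derivative}}\label{prf:derivative}

If $h$ is constant, take the empty family. Otherwise, admissibility gives $|S|\leq D$ and $|T|\leq D-1$. We use two multiplication rules.
\begin{itemize}
\item[(a)] $W\xi_{kj}$ is a monomial. Its weight is $\eta\,w(W)$ if $(k,j)\notin T$, and $\eta^{-1}w(W)$ if $(k,j)\in T$.
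\item[(b)] If $i\notin S$, then $Wv_{ik}$ is a monomial of weight $\frac2Kw(W)$. If $i\in S$, then $Wv_{ik}=\1_{k=a_i}W$.
\end{itemize}
The chain rule gives
\[
W\,\partial_U^rh=\sum_{i,j}(WU_{ij})\,\partial_U^{r-1}(\partial_{ij}h)\enspace.
\]
For each $(i,j)$, expand $WU_{ij}=\sum_mb_mW_m$ into monomials by (a) and (b), and set $h_m=b_m\partial_{ij}h$. Each $W_m$ is $W$ times one sign and at most one indicator, and $\deg h_m\leq\deg h-1$. So $(W_m,h_m)$ is admissible, and $W_m$ contains a sign if $W$ contains none.

Let $c_{ij}=\sum_m|b_m|\,w(W_m)/w(W)$, the sum running over the expansion of $WU_{ij}$. The quantity to be bounded is $w(W)\sum_{i,j}c_{ij}\|\partial_{ij}h\|$. By the Cauchy--Schwarz inequality, it suffices to show that
\begin{align}
\sum_{i,j}\|\partial_{ij}h\|^2&\leq D\|h\|^2\enspace,\label{eq:markov}\\
\sum_{i,j}c_{ij}^2&\leq 9D\eps^2s=\theta^2/D\enspace.\label{eq:cost}
\end{align}

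\medskip\noindent{\bf Proof of \eqref{eq:markov}.}
Condition on the labels and the centers, and expand $h(Y)=\sum_{|\alpha|\leq D}\beta_\alpha H_\alpha(Z)$ in the orthonormal Hermite basis. The derivative $\partial_{ij}H_\alpha$ is $\sqrt{\alpha_{ij}}$ times the basis element whose index is $\alpha$ with $\alpha_{ij}$ lowered by one. So the conditional mean of $\sum_{i,j}(\partial_{ij}h(Y))^2$ is $\sum_\alpha|\alpha|\beta_\alpha^2$, while that of $h(Y)^2$ is $\sum_\alpha\beta_\alpha^2$. Averaging gives \eqref{eq:markov}.

\medskip\noindent{\bf Proof of \eqref{eq:cost} for $U=R^{ik}$.}
Only row $i$ contributes, and
\[
WU_{ij}=\eps W\xi_{kj}-\eps\sum_{l=1}^K(Wv_{il})\,\xi_{lj}\enspace.
\]
By (b), the weights of the non-zero products $Wv_{il}$ add up to at most $2w(W)$. By (a), we have $c_{ij}\leq3\eps\eta$ if $T$ has no element of the form $(l,j)$. For the remaining indices $j$, of which there are at most $D-1$, we have $c_{ij}\leq3\eps/\eta$. By \eqref{eq:eta},
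\[
\sum_jc_{ij}^2\leq9\eps^2\pa{p\eta^2+(D-1)\eta^{-2}}\leq9D\eps^2s\enspace.
\]

\medskip\noindent{\bf Proof of \eqref{eq:cost} for $U=C^{kj}$.}
Only column $j$ contributes, and $WU_{ij}=-\eps(Wv_{ik})\xi_{kj}$. By (a) and (b), we have $c_{ij}\leq\eps/\eta$ for $i\in S$, and $c_{ij}\leq2\eps/(K\eta)$ for $i\notin S$. By \eqref{eq:eta},
\[
\sum_ic_{ij}^2\leq\eps^2\eta^{-2}\pa{D+\frac{4n}{K^2}}\leq(D+4)\eps^2s\leq9D\eps^2s\enspace.
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:correlation}}\label{prf:correlation}

Let $M$ be the smallest number such that $|\E[Wh(Y)]|\leq M\,w(W)\|h\|$ for all admissible pairs. It is finite, because there are finitely many monomials and $|W|\leq1$. Applying Lemma~\ref{lem:derivative} $r$ times, we obtain, for every admissible pair and every shift,
\begin{equation}\label{eq:Mall}
|\E[W\,\partial_U^rh]|\leq M\theta^r\,w(W)\|h\|\enspace.
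\end{equation}
We now take any admissible pair $(W,h)$ and distinguish three cases.

\medskip\noindent{\bf First case:} $W=1$. Then $|\E[Wh(Y)]|\leq\|h\|=w(W)\|h\|$.

\medskip\noindent{\bf Second case:} $W$ contains a sign $\xi_{kj}$. Take $U=C^{kj}$. By \eqref{eq:erase}, \eqref{eq:taylor} and \eqref{eq:Mall},
\begin{equation}\label{eq:Msign}
|\E[Wh(Y)]|=\Big|\sum_{r\geq1}\frac1{r!}\E[W\,\partial_U^rh]\Big|\leq(e^\theta-1)\,M\,w(W)\|h\|\enspace.
\end{equation}

\medskip\noindent{\bf Third case:} $W$ contains an indicator $v_{ik}$. Write $W=v_{ik}W'$, where $W'$ does not involve $k_i$. The pair $(W',h)$ is admissible, and $w(W')=\frac K2w(W)$. By \eqref{eq:move}, \eqref{eq:taylor} and \eqref{eq:Mall},
\[
|\E[Wh(Y)]|=\frac1K\big|\E[W'h(Y+R^{ik})]\big|\leq\frac{e^\theta}K\,M\,w(W')\|h\|=\frac{e^\theta}2\,M\,w(W)\|h\|\enspace.
\]

\medskip
Since $e^\theta\leq5/3$, both $e^\theta-1$ and $e^\theta/2$ are at most $5/6$. The three cases therefore give $M\leq\max(1,\frac56M)$, and so $M\leq1$. Now \eqref{eq:Mall} and \eqref{eq:Msign} imply \eqref{eq:all} and \eqref{eq:sign}. \qed

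\end{document}
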